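\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\col}{Col}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}

\title[Singular Global Chang's Conjecture on countable intervals]
{A short consistency proof for the Singular Global Chang's Conjecture
on countable intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eskew and Hayut that Chang's
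Conjecture can hold between every two limit cardinals below
$\aleph_{\omega^\omega}$. The proof uses only $\GCH$ and a cardinal $\kappa$
that is $\kappa^{+\omega+1}$-supercompact, and it works with any countable
ordinal in place of $\omega^\omega$.
\end{abstract}
\maketitle

\section{Introduction}

Chang's Conjecture is a two-cardinal form of the downward
L\"owenheim--Skolem theorem. For infinite cardinals $\mu<\gamma$, the relation
$(\gamma^+,\gamma)\chang(\mu^+,\mu)$ means that each structure with universe
$\gamma^+$ and countable language has an elementary substructure of size
$\mu^+$ that meets $\gamma$ in a set of size $\mu$. Levinski, Magidor and
Shelah \cite{LMS} proved the consistency of
$(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$, and Hayut
\cite{Hayut} lowered their hypothesis to below a
$\kappa^{+\omega+1}$-supercompact cardinal $\kappa$ with $\GCH$.

Eskew and Hayut \cite{EH} introduced the \emph{Singular Global Chang's
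Conjecture}, which requires the relation for every pair $\mu<\gamma$ with equal
cofinalities. Their main result is that it can hold below
$\aleph_{\omega^\omega}$.

\begin{theorem}[Eskew--Hayut]\label{thm:EH}
Suppose $\ZFC$ is consistent with the existence of a cardinal $\delta$ that is
both $\delta^{+\omega+1}$-supercompact and Woodin for supercompactness. Then it
is consistent that
$(\aleph_{\alpha+1},\aleph_\alpha)\chang(\aleph_{\beta+1},\aleph_\beta)$
whenever $\beta<\alpha<\omega^\omega$, $\alpha$ is a limit ordinal, and $\beta$
is zero or a limit ordinal.
\end{theorem}

Their proof, the only one known to us, has three stages. An Easton iteration
produces a model with many instances of Chang's Conjecture in which a
supercompact cardinal survives. A hierarchy of Radin-like versions of the
Gitik--Sharon forcing \cite{GS} is then defined, with a Prikry lemma and a
genericity criterion for each level. Finally, Chang's Conjecture is verified by
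building generic filters over iterated ultrapowers of length $\omega^n$.

We give a proof that needs no such preparation, no Radin-like forcing and no
iterated ultrapowers. It yields a stronger conclusion from a weaker hypothesis.

\begin{theorem}\label{thm:main}
Assume $\GCH$, let $\kappa$ be $\kappa^{+\omega+1}$-supercompact, and let
$\eta<\omega_1$. In some forcing extension,
$(\aleph_{\alpha+1},\aleph_\alpha)\chang(\aleph_{\beta+1},\aleph_\beta)$
whenever $\beta<\alpha<\eta$, $\alpha$ is a limit ordinal, and $\beta$ is zero
or a limit ordinal.
\end{theorem}

Two observations account for the simplification. The first is that a short
counting argument preserves Chang's Conjecture at the successor of a strong
limit of countable cofinality, both under small forcing and under diagonal
Prikry forcing. The second is that a poset can be placed between two points of
a Gitik--Sharon sequence as long as it adds no subsets of a certain small
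cardinal. It need not be closed or have a direct extension order. So the posets
from earlier stages of an induction can be used without looking inside them,
and the Prikry lemma is needed only for an $\omega$-sequence.

Several ingredients come from earlier work. The idea of using Gitik--Sharon
forcing to move $\kappa^{+\omega+1}$, with its instances of Chang's Conjecture,
to a prescribed place among the alephs is due to Eskew and Hayut \cite{EH}.
Lemma~\ref{lem:reflect} and its proof are essentially Hayut's
\cite[Section~3.1]{Hayut}. Lemma~\ref{lem:preserve} applies the same count to
names, at the point where \cite{EH18,EH,Hayut} use the Erd\H{o}s--Rado theorem.
Collapsing between Prikry points goes back to Magidor \cite{Magidor}. Our use of
a filter derived from a supercompactness embedding, in place of a guiding
generic, is modelled on Foreman and Woodin \cite{FW}.

Section~\ref{sec:count} contains the counting arguments.
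Section~\ref{sec:blocks} describes the posets produced by the induction, and
Section~\ref{sec:main} carries out the induction and proves both theorems. We
end with a question. Beyond textbook material, the only result quoted without
proof is that $\GCH$ can be forced while preserving a supercompact cardinal. It
is used only to deduce Theorem~\ref{thm:EH} from Theorem~\ref{thm:main}.

\section{Chang's Conjecture at successors of strong limits}\label{sec:count}

All cardinals below are infinite. For successor cardinals
$\tau=\mu^+<\sigma=\gamma^+$, we abbreviate
$(\gamma^+,\gamma)\chang(\mu^+,\mu)$ to $\sigma\chang\tau$. A successor cardinal
that remains a cardinal in a forcing extension is still a successor there,
although its predecessor may change. Thus $\sigma\chang\tau$ is meaningful in
every extension preserving $\sigma$ and $\tau$. We use the following folklore
reformulation.

\begin{lemma}\label{lem:functions}
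For $\tau=\mu^+<\sigma=\gamma^+$, the following are equivalent.
\begin{enumerate}
\item $\sigma\chang\tau$.
\item If $|Y|\leq\gamma$ and $F_n:\sigma^{<\omega}\to Y$ for $n<\omega$, then
there is $X\subseteq\sigma$ of size $\tau$ with
$|\bigcup_n F_n[X^{<\omega}]|<\tau$.
\item If $f:\sigma^{<\omega}\to\gamma$, then there is $X\subseteq\sigma$ of size
$\tau$ with $|f[X^{<\omega}]|<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
To get (2) from (1), assume $Y=\gamma$ and use the structure whose operations
are the functions $F_n\restriction\sigma^k$. Clearly (2) implies (3).

Assume (3). Expand a given structure on $\sigma$ by a binary function $e$ such
that $e(\beta,\cdot)$ injects $\beta$ into $\gamma$ for each $\beta<\sigma$, and
then by Skolem functions. List the terms as $\la t_k:k<\omega\ra$, with
repetitions, so that $t_k$ uses only the first $k$ variables. Let
$f(a)=t_{|a|}(a)$ if this is below $\gamma$, and $f(a)=0$ otherwise. If $X$ is as
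in (3), its Skolem hull $B$ has size $\mu^+$, and $|B\cap\gamma|\leq\mu$. Choose
$\beta\in B$ with $|B\cap\beta|=\mu$. Then $e(\beta,\cdot)$ shows that
$|B\cap\gamma|\geq\mu$.
\end{proof}

\begin{lemma}\label{lem:preserve}
Let $\gamma$ be a strong limit of cofinality $\omega$, let $\sigma=\gamma^+$, and
suppose $\sigma\chang\tau$. Let $\PP$ be a poset with a map $\stem$ into a set of
size at most $\gamma$, such that conditions with equal stems are compatible.
Suppose that for every set $N$ of at most $\tau$ names for ordinals, densely many
$q\in\PP$ satisfy:
\begin{itemize}
\item[$(*)$] If $r\leq q$, $\dot\xi\in N$, and some condition with the same stem
as $r$ decides the value of $\dot\xi$, then so does $r$.
\end{itemize}
Then $\sigma\chang\tau$ holds in every extension by $\PP$ in which $\tau$ is a
cardinal. In particular, this conclusion holds whenever $|\PP|\leq\gamma$.
\end{lemma}

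\begin{proof}
For the last sentence, let $\stem$ be the identity. In general, $\PP$ is
$\sigma$-c.c., so it preserves $\sigma$. We may assume that stems are ordinals
below $\gamma$. Let $\la\gamma_n:n<\omega\ra$ be increasing and cofinal in
$\gamma$, and let $\dot f$ name a function from $\sigma^{<\omega}$ to $\gamma$.
For $a\in\sigma^{<\omega}$, put
\[
F_n(a)=\{(s,\xi)\in\gamma_n\times\gamma_n:
\text{some condition with stem $s$ forces }\dot f(a)=\xi\}.
\]
As $\gamma$ is a strong limit, these functions take at most $\gamma$ values. So
there is $X\subseteq\sigma$ of size $\tau$ such that
$E=\bigcup_nF_n[X^{<\omega}]$ has size less than $\tau$.

Let $G$ be generic and $f=\dot f^G$. Take $q\in G$ satisfying $(*)$ for the names
$\dot f(a)$, $a\in X^{<\omega}$. For each such $a$, choose $r_a\leq q$ in $G$
deciding $\dot f(a)$, and then $n_a$ so large that $(\stem(r_a),f(a))$ belongs to
the set $e_a=F_{n_a}(a)\in E$.

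Suppose $e_a=e_b$, and let $\xi=f(a)$. Then some condition with the same stem as
$r_a$ forces $\dot f(b)=\xi$. By $(*)$, $r_a$ decides $\dot f(b)$, and by
compatibility it gives the value $\xi$. So $f(b)=f(a)$. Hence
$|f[X^{<\omega}]|\leq|E|$ in $V[G]$. If $\tau$ is a cardinal there, this verifies
Lemma~\ref{lem:functions}(3).
\end{proof}

Until the end of the proof of Theorem~\ref{thm:main}, we assume $\GCH$ and fix a
$\kappa^{+\omega+1}$-supercompact cardinal $\kappa$. Let
$\lambda=\kappa^{+\omega}$, and let $j:V\to M$ have critical point $\kappa$, with
$j(\kappa)>\lambda^+$ and $M$ closed under $\lambda^+$-sequences. Put
\[
T=\{\tau<\kappa:\tau\text{ is a successor cardinal and }\lambda^+\chang\tau\}.
\]
The symbols $\lambda$, $\lambda^+$ and $T$ always refer to these objects of $V$.

\begin{lemma}[Hayut]\label{lem:reflect}
$\lambda^+\in j(T)$. In particular, $T\neq\emptyset$.
\end{lemma}

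\begin{proof}
For each successor cardinal $\tau\in\kappa\setminus T$, choose
$f_\tau:(\lambda^+)^{<\omega}\to\lambda$ violating
Lemma~\ref{lem:functions}(3). For $a\in(\lambda^+)^{<\omega}$ and $n<\omega$, let
$g_{a,n}$ be the function $\tau\mapsto f_\tau(a)$, restricted to those $\tau$ at
which the value is below $\kappa^{+n}$. Since
$g_{a,n}\subseteq\kappa\times\kappa^{+n}$, there are at most $\lambda$ distinct
such functions.

Suppose $\lambda^+\notin j(T)$. Let $f$ be the term of $j(\la f_\tau\ra_\tau)$
with index $\lambda^+$, and let $X=j[\lambda^+]\in M$. By elementarity,
$f[X^{<\omega}]$ has size $\lambda^+$ in $M$, and so in $V$. Each element of this
set has the form $f(j(a))$ and lies below $j(\lambda)=\sup_nj(\kappa^{+n})$.
Therefore it equals $j(g_{a,n})(\lambda^+)$ for some $n$. This allows at most
$\lambda$ elements, a contradiction.
\end{proof}

\section{Chang's Conjecture on intervals of cardinals}\label{sec:blocks}

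The next definition records everything that the induction needs to know about a
poset.

\begin{definition}
Let $S\in V$ be a set of successor cardinals of $V$.
\begin{enumerate}
\item In a forcing extension, a cardinal $\gamma$ is \emph{$S$-good} if it is a
strong limit of cofinality $\omega$, $\gamma^+\in S$, and $\gamma^+\chang\tau$
for every $\tau\in S\cap\gamma$ that is still a cardinal.
\item For cardinals $\nu<\theta$, an \emph{$S$-block on $(\nu,\theta]$} is a poset
of size at most $\theta$ that adds no subsets of $\nu$, forces $\theta$ to be a
successor cardinal, and forces every limit cardinal in $(\nu,\theta)$ to be
$S$-good.
\item Such a block has \emph{height at least $\alpha$} if it forces
$\theta\geq\nu^{+\alpha}$.
\end{enumerate}
\end{definition}

For example, the trivial poset is an $S$-block on $(\nu,\nu^+]$. If $\rho>\nu$ is
inaccessible, then $\col(\nu^+,{<}\rho)$ is an $S$-block on $(\nu,\rho]$. For
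finite $k$, an $S$-block on $(\nu^{+k},\theta]$ of height at least $\alpha$ is
also one on $(\nu,\theta]$.

We will use two properties of goodness. First, by Lemma~\ref{lem:preserve}, an
$S$-good cardinal $\gamma$ stays $S$-good after any further forcing of size less
than $\gamma$. Second, two models with the same subsets of a cardinal $\theta$
agree on which $\gamma<\theta$ are $S$-good, because all the objects involved
are coded by subsets of $\gamma^+\leq\theta$.

\begin{lemma}\label{lem:product}
Let $\QQ$ and $\QQ'$ be $S$-blocks on $(\nu,\theta]$ and $(\theta,\theta']$
respectively. Then $\QQ\times\QQ'$ is an $S$-block on $(\nu,\theta']$, of height
at least $\alpha$ if either factor is. If $G\times G'$ is generic for it, then
$V[G\times G']$ and $V[G]$ have the same subsets of $\theta$.
\end{lemma}

\begin{proof}
A subset of $\theta$ in $V[G'][G]$ has a $\QQ$-name in $V[G']$ coded by a subset
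of $\theta\times\QQ$. Since $|\QQ|\leq\theta$, this name lies in $V$. This proves
the last assertion. It follows that no subsets of $\nu$ are added, that the
cardinals up to $\theta$ are those of $V[G]$, and that the limit cardinals in
$(\nu,\theta)$ are $S$-good.

On the other hand, $V[G\times G']$ is an extension of $V[G']$ by a poset of size
at most $\theta$. So the cardinals above $\theta$ are those of $V[G']$, and the
limit cardinals in $(\theta,\theta')$ remain $S$-good. This description of the
cardinals also shows that $\theta$ and $\theta'$ are successor cardinals, and
gives the assertion about heights.
\end{proof}

\section{Singular Global Chang's Conjecture below
\texorpdfstring{$\aleph_\eta$}{aleph eta}}\label{sec:main}

Both theorems will follow quickly from the existence of blocks of every
countable height.

\begin{prop}\label{prop:blocks}
For every $\alpha<\omega_1$ and every cardinal $\nu<\kappa$, there are
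$\theta<\kappa$ and a $T$-block on $(\nu,\theta]$ of height at least $\alpha$.
\end{prop}

The proof is by induction on $\alpha$, for all $\nu$ at once. We add a
Gitik--Sharon sequence at $\kappa$, and fill each gap in it with a block from an
earlier stage followed by a Levy collapse. These blocks take care of the limit
cardinals below $\kappa$. Lemma~\ref{lem:preserve} takes care of $\kappa$, whose
successor becomes $\lambda^+$. The result is a block on $(\nu,\lambda^+]$, and
Lemma~\ref{lem:reflect} lets us reflect it below $\kappa$. The whole induction
takes place in $V$, with the same embedding $j$.

For $\alpha=0$ the trivial poset works. So fix $\alpha>0$ and $\nu$, and list the
ordinals below $\alpha$ as $\la\alpha_n:n<\omega\ra$, with repetitions if
necessary. For each $n<\omega$ and each cardinal $\rho<\kappa$, use the induction
hypothesis to choose $\theta_{n,\rho}<\kappa$ and a $T$-block $\QQ_{n,\rho}$ on
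$(\rho^{+n+1},\theta_{n,\rho}]$ of height at least $\alpha_n$. We take its
underlying set to be a subset of $\theta_{n,\rho}$.

\subsection*{Points and stems}
Let $H_n=H_{\kappa^{+n}}$, which has size $\kappa^{+n}$, and write
$\kappa_x=x\cap\kappa$. Let $Z_0=\{\nu\}$. For $n\geq1$, let $Z_n$ consist of all
$x\prec H_n$ such that:
\begin{itemize}
\item $\kappa_x$ is an inaccessible cardinal below $\kappa$, and
$x\cap V_\kappa=V_{\kappa_x}$;
\item $|x|=\kappa_x^{+n}$;
\item $\theta_{m,\rho}<\kappa_x$ for all $m<\omega$ and all cardinals
$\rho<\kappa_x$.
\end{itemize}
The sets $Z_n$ are pairwise disjoint, and we call their elements \emph{points}.
By the closure of $M$, we have $j[H_n]\in j(Z_n)$ for $n\geq1$.

For $x\in Z_n$, let $\theta_x=\theta_{n,\kappa_x}$ and
\[
\RR_x=\QQ_{n,\kappa_x}\times\col(\theta_x^+,{<}\kappa)\subseteq V_\kappa.
\]
If $\rho\in(\theta_x,\kappa]$ is inaccessible, then
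$\RR_x\cap V_\rho=\QQ_{n,\kappa_x}\times\col(\theta_x^+,{<}\rho)$. This set is
upward closed in $\RR_x$, and by Lemma~\ref{lem:product},
\begin{equation}\label{eq:block}
\RR_x\cap V_\rho\text{ is a $T$-block on $(|x|^+,\rho]$ of height at least }
\alpha_n.
\end{equation}
Since $|x|^+=\kappa_x^{+n+1}$, it is also such a block on $(\kappa_x,\rho]$.

Let $L_n=\{(x,r):x\in Z_n,\ r\in\RR_x\}\subseteq H_n$, where
$(x',r')\leq(x,r)$ if $x'=x$ and $r'\leq r$. A \emph{stem} of length $n\geq1$ is a
sequence $s=\la(x_i,r_i):i<n\ra$ such that $(x_i,r_i)\in L_i$ for $i<n$, and
$s\restriction i\in x_i$ for $0<i<n$. For stems $s$ and $t$, we write $t\leq s$
if they have the same length and $t(i)\leq s(i)$ for all $i$.

Let $x$ be a point other than $\nu$. By elementarity, a stem belongs to $x$
exactly when all its $x_i$ belong to $x$ and all its $r_i$ belong to
$V_{\kappa_x}$. Moreover, $x_i\in x$ implies $\kappa_{x_i}<\kappa_x$, and hence
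$\theta_{x_i}<\kappa_x$. This has two consequences.
\begin{enumerate}
\item[(S1)] If we keep the points of a stem of length $n$ and change the
conditions $r_i\in\RR_{x_i}$, the result is a stem if and only if
$r_i\in V_{\kappa_{x_{i+1}}}$ for all $i<n-1$.
\item[(S2)] If $t\leq s$ are stems and $t\in x$, then $s\in x$.
\end{enumerate}

\subsection*{The forcing}
\emph{Open} will mean downward closed. Fix $n\geq1$. There are at most
$\kappa^{+n+1}$ open sets $B\subseteq L_n$, so $M$ contains a list of their
images $j(B)$ of length $\kappa^{+n+1}$. By \eqref{eq:block} and elementarity,
the poset $j(\RR)_{j[H_n]}$ adds no subsets of $\kappa^{+n+1}$ to $M$. Hence a
single condition $r$ in this poset decides, for every such $B$, whether the
generic filter contains some $r'$ with $(j[H_n],r')\in j(B)$. Put
$d_n=(j[H_n],r)$. Then for every open $B\subseteq L_n$,
\begin{equation}\label{eq:decide}
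j(B)\text{ is either dense below $d_n$ or contains no extension of }d_n.
\end{equation}

Let $L=\bigcup_{n\geq1}L_n$. Call $A\subseteq L$ \emph{large} if it is open and
$d_n\in j(A)$ for all $n\geq1$.

\begin{definition}
The poset $\PP$ consists of the pairs $(s,A)$, where $s$ is a stem and $A$ is
large. We put $(t,B)\leq(s,A)$ if $B\subseteq A$, $|t|\geq|s|$,
$t\restriction|s|\leq s$, and $t(i)\in A$ whenever $|s|\leq i<|t|$.
\end{definition}

\begin{lemma}\label{lem:large}
Let $n\geq1$.
\begin{enumerate}
\item Every large set meets $L_n$, and an intersection of fewer than $\kappa$
large sets is large.
\item Let $z\in H_n$, and let $h$ be a partial function from $H_n$ to $H_n$. There
is a large $A$ such that for all $(x,r)\in A\cap L_n$, $z\in x$ and $x$ is closed
under $h$.
\item If $B\subseteq L_n$ is open, then there is a large $A$ such that either
$A\cap B=\emptyset$ or every element of $A\cap L_n$ has an extension in $B$.
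\item If $A_s$ is large for each stem $s$, then so is the diagonal intersection
\[
A=\{(x,r)\in L:(x,r)\in A_s\text{ for every stem }s\in x\}.
\]
For every stem $s$, the condition $(s,A)$ forces whatever $(s,A_s)$ forces.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $j$ is elementary with critical point $\kappa$. In (2) and
(3), we let $A$ include $L_m$ for all $m\geq1$ other than $n$. Then (2) holds
because $j[H_n]$ contains $j(z)$ and is closed under $j(h)$. For (3), let
$A\cap L_n$ be the set of elements below which $B$ is dense, or the set of
elements with no extension in $B$, according to the alternative in
\eqref{eq:decide}.

In (4), $A$ is open. Each stem in the sense of $M$ that belongs to $j[H_m]$ is
$j(s)$ for a stem $s$, and $d_m\in j(A_s)$. So $d_m\in j(A)$ for all $m\geq1$. Now
let $(t,B)\leq(s,A)$. Each point of $t$ with index at least $|s|$ contains
$t\restriction|s|$, and so contains $s$ by (S2). Therefore the new terms of $t$
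lie in $A_s$, and $(t,B\cap A_s)\leq(s,A_s)$. Thus every extension of $(s,A)$ is
compatible with $(s,A_s)$.
\end{proof}

By (1), conditions with the same stem are compatible. By (1) and (2), a condition
$(s,A)$ with $|s|=n$ has an extension $(s^\frown(x,r),A)$, and we may require
that $x$ contain a given element of $H_n$ and be closed under fewer than $\kappa$
given partial functions on $H_n$.

\begin{lemma}[Prikry property]\label{lem:prikry}
For each sentence $\varphi$ of the forcing language, there is a large $A$ such
that for every stem $s$ there is $t\leq s$ with $(t,A)$ deciding $\varphi$.
\end{lemma}

\begin{proof}
Let $W$ be the set of stems of conditions that force $\varphi$. If
$t\leq s\in W$, then $t\in W$. By Lemma~\ref{lem:large}(4), there is a large $A'$
such that $(s,A')\Vdash\varphi$ for all $s\in W$.

\begin{claim}
If $s\notin W$ is a stem of length $n$, then some large set $A_s$ is disjoint from
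the open set $B_s=\{a\in L_n:s^\frown a\in W\}$.
\end{claim}

\begin{proof}
Otherwise, Lemma~\ref{lem:large}(3) gives a large $B\subseteq A'$ and a function
$h:B\cap L_n\to B_s$ with $h(a)\leq a$ for all $a$. By shrinking
$B\cap L_{n+1}$, we may assume that all points occurring in it are closed
under~$h$.

Let $(t,C)\leq(s,B)$, with $|t|\geq n+2$. Obtain $t'$ from $t$ by replacing
$a=t(n)$ with $h(a)$. The next point of $t$ contains $a$, and hence $h(a)$, so $t'$
is a stem by (S1). The condition $(t',C)$ extends both $(t,C)$ and
$(s^\frown h(a),A')$, and the latter forces $\varphi$. So the conditions forcing
$\varphi$ are dense below $(s,B)$, contrary to $s\notin W$.
\end{proof}

Put $A_s=L$ for $s\in W$, and let $A$ be the intersection of $A'$ with the diagonal
intersection of the sets $A_s$. Let $s$ be any stem. If some $t\leq s$ is in $W$,
then $(t,A)\Vdash\varphi$. Suppose not, and let $(t,C)\leq(s,A)$. Then
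$t\restriction|s|\notin W$. If $|s|\leq i<|t|$ and $t\restriction i\notin W$, then
$t(i)\in A_{t\restriction i}$, and so $t\restriction(i+1)\notin W$. By induction,
$t\notin W$. Thus no extension of $(s,A)$ forces $\varphi$, which means that
$(s,A)\Vdash\neg\varphi$.
\end{proof}

\subsection*{The extension}
Let $G\subseteq\PP$ be generic. It determines a sequence of points
$\la x_n:n<\omega\ra$. Write $\kappa_n=\kappa_{x_n}$, so that $\kappa_0=\nu$. For
$n\geq1$, let
\[
\PP_n=\prod_{i<n}(\RR_{x_i}\cap V_{\kappa_{i+1}}).
\]
By (S1), we may identify $\PP_n$ with the set of stems in $x_n$ whose points are
$x_0,\dots,x_{n-1}$. Let $G_n\subseteq\PP_n$ be the filter generated by the stems
$t\restriction n$, where $(t,B)\in G$ and $|t|>n$. In any condition whose points
begin with $x_0,\dots,x_n$, the first $n$ terms can be strengthened arbitrarily
within $\PP_n$. So $G_n$ is $\PP_n$-generic over $V$.

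\begin{lemma}\label{lem:bounded}
Every bounded subset of $\kappa$ in $V[G]$ belongs to some $V[G_n]$.
\end{lemma}

\begin{proof}
Let $\dot y$ name a subset of $\zeta<\kappa$, and let $(s,A)$ be a condition, with
$|s|=n$. We find an extension forcing $\dot y\in V[\dot G_n]$. By
Lemmas~\ref{lem:prikry} and~\ref{lem:large}(1), we may shrink $A$ so that for each
$\xi<\zeta$ and each stem $t$ of length $n$, there is $h_\xi(t)\leq t$ such that
$(h_\xi(t),A)$ decides ``$\xi\in\dot y$''. Extend $(s,A)$ to
$(s^\frown(x,r),A)$, with $x$ closed under every $h_\xi$.

Suppose $G$ contains this extension. Then $x_n=x$, so $\PP_n$ is closed under every
$h_\xi$. By genericity, for each $\xi$ there is $t\in G_n$ such that $(t,A)$
decides ``$\xi\in\dot y$''. Also, $(t,A)\in G$ for every $t\in G_n$. Indeed, some
$(u,B)\in G$ below $(s,A)$ has $u\restriction n\leq t$, and then
$(u,B)\leq(t,A)$. Therefore
\[
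\dot y^G=\{\xi<\zeta:(t,A)\Vdash\xi\in\dot y\text{ for some }t\in G_n\}\in V[G_n].
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
$\PP$ is a $(T\cup\{\lambda^+\})$-block on $(\nu,\lambda^+]$ of height at least
$\alpha$, and it forces that $\lambda^+$ is the successor of $\kappa$.
\end{lemma}

\begin{proof}
There are at most $\lambda$ stems and at most $2^\lambda=\lambda^+$ large sets. So
$|\PP|\leq\lambda^+$, and $\PP$ is $\lambda^+$-c.c. Let $G$ be generic. By density,
each ordinal below $\lambda$ belongs to some $x_n$. Hence
$\sup_n\kappa_n=\kappa$, and $|\lambda|\leq\kappa$ in $V[G]$.

By \eqref{eq:block} and Lemma~\ref{lem:product}, $\PP_n$ is a $T$-block on
$(\nu,\kappa_n]$ of height at least $\alpha_{n-1}$, and the models $V[G_m]$ for
$m\geq n$ all have the same subsets of $\kappa_n$. By Lemma~\ref{lem:bounded},
\[
\mathcal P(\kappa_n)^{V[G]}=\mathcal P(\kappa_n)^{V[G_n]}\quad\text{for all }n\geq1.
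\]
So $V[G]$ has no new subsets of $\nu$, each $\kappa_n$ is a cardinal of $V[G]$, and
every limit cardinal of $V[G]$ in $(\nu,\kappa)$ is $T$-good. Since $\kappa$ is
inaccessible in each $V[G_n]$, in $V[G]$ it is a strong limit of cofinality
$\omega$, and its successor is $\lambda^+$. In $V[G]$ we also have
$\kappa>\nu^{+\alpha_n}$ for all $n$, so $\kappa\geq\nu^{+\alpha}$.

It remains to show that $\lambda^+\chang\tau$ holds in $V[G]$ for each $\tau\in T$
that is still a cardinal. It holds in $V$ by the definition of $T$, so it suffices
to check $(*)$ of Lemma~\ref{lem:preserve}, with $\gamma=\lambda$. Let $N$ be a set
of at most $\tau$ names for ordinals. Since $\tau<\kappa$, for each stem $s$ there
is a large $A_s$ such that $(s,A_s)$ decides every name in $N$ that is decided by
some condition with stem $s$. Let $A$ be the diagonal intersection. The conditions
$(s,B)$ with $B\subseteq A$ are dense. They satisfy $(*)$, because any extension
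$(t,C)$ of such a condition extends $(t,A)$, and so forces whatever $(t,A_t)$
forces.
\end{proof}

We can now finish the induction.

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
The poset $\PP$, its subsets, and its nice names for subsets of $\lambda^+$ all
belong to $H_{\lambda^{++}}\subseteq M$. So $V$ and $M$ have the same generic
filters $G\subseteq\PP$, and $V[G]$ and $M[G]$ have the same subsets of
$\lambda^+$. In these models, every limit cardinal below $\lambda^+$ is at most
$\kappa$. We have $j(T)\cap\kappa=T$, and $\lambda^+\in j(T)$ by
Lemma~\ref{lem:reflect}. Thus Lemma~\ref{lem:step} shows that $\lambda^+$ and $\PP$
witness the following statement in $M$:
\begin{quote}
There are $\theta<j(\kappa)$ and a $j(T)$-block on $(\nu,\theta]$ of height at
least~$\alpha$.
\end{quote}
Since $j$ fixes $\nu$ and $\alpha$, elementarity gives $\theta<\kappa$ and a
$T$-block on $(\nu,\theta]$ of height at least $\alpha$ in $V$.
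\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tau=\mu^+\in T$ and a $T$-block on some $(\tau,\theta]$ of height at least
$\eta$. Force with this block, and then with $\col(\omega,\mu)$. The second forcing
has size $\mu$. It makes $\tau$ into $\aleph_1$, and it preserves the larger
cardinals and their goodness. So in the final model, $\aleph_\alpha$ is $T$-good for
every nonzero limit ordinal $\alpha<\eta$. If $\beta<\alpha$ is zero or a limit
ordinal, then $\aleph_{\beta+1}\in T$, either because it equals $\tau$ or because
$\aleph_\beta$ is $T$-good. The goodness of $\aleph_\alpha$ now gives
$\aleph_{\alpha+1}\chang\aleph_{\beta+1}$.
\end{proof}

Theorem~\ref{thm:EH} does not assume $\GCH$, so to deduce it we use the following
standard result.

\begin{fact}[Menas \cite{Menas}]\label{fact:gch}
If $\ZFC$ is consistent with the existence of a supercompact cardinal, then so is
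$\ZFC+\GCH$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:EH}]
That $\delta$ is Woodin for supercompactness means the following: for each
$A\subseteq\delta$, some $\kappa<\delta$ has, for all $\zeta\in[\kappa,\delta)$, a
$\zeta$-supercompactness ultrapower embedding $i$ with
$i(A)\cap\zeta=A\cap\zeta$. We need only the case $A=\emptyset$. Being
$\delta^{+\omega+1}$-supercompact, $\delta$ is inaccessible. So $V_\delta$ is a
model of $\ZFC$ with a supercompact cardinal. Apply Fact~\ref{fact:gch}, and then
Theorem~\ref{thm:main} with $\eta=\omega^\omega$.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:main} provides a separate model for each countable $\eta$. The
induction does not reach $\omega_1$, because each step combines only an
$\omega$-sequence of earlier blocks. The following problem from \cite{EH} is
therefore not settled here.

\begin{question}
Relative to large cardinals, is there a single model in which
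$(\aleph_{\alpha+1},\aleph_\alpha)\chang(\aleph_{\beta+1},\aleph_\beta)$ holds for
all limit ordinals $\beta<\alpha<\omega_1$?
\end{question}

\end{document}
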